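\documentclass[12pt,oneside]{amsproc}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\cS}{\mathbf{S}}
\newcommand{\Dt}{\mathbf{D}_t}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Uniform elimination of shifts from Lax representations]
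{On uniform elimination of shifts from matrix Lax representations
of differential-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the following problem:

\noindent
how many shifts of the dependent variables have to remain in the discrete
part of a matrix Lax representation (MLR) after gauge transformations?

The known criteria test one MLR at a time. We show that the answer is bounded
in terms of the equation alone. For an autonomous evolutionary
differential-difference equation with any number of components, all semisimple
MLRs of all sizes can be reduced to a fixed set of shifts $u_0,\dots,u_N$
if and only if the equation has no nonconstant local first integral.
Up to a scalar factor, the same holds for strongly irreducible MLRs.
For scalar equations $\pd_t u=Q(u_{-m},\dots,u_m)$ that contain shifts one can
take $N=m$, and this is sharp.

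We obtain $N=0$, that is, elimination of all shifts, for suitably labeled forms of
\begin{itemize}
\item the Belov--Chaltikian lattice,
\item the equation of Mar\'i Beffa and Wang for invariants of planar polygons,
\item the Toda lattice and its modification considered by Chistov and Igonin.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Miura-type transformations between integrable lattices are often extracted from
a matrix Lax representation (MLR). The constructions of this kind
in~\cite{BI,CI} need an MLR whose discrete part contains no shifts of the
dependent variables. For this reason E.~Chistov and S.~Igonin~\cite{CI} ask
under what conditions, and by which gauge transformations, shifts can be removed
from an MLR.

Let $u=(u^1,\dots,u^L)$ be a function of $n\in\mathbb Z$ and $t$, and put
$u_k(n,t)=u(n+k,t)$. We deal with equations
\begin{equation}\label{eq}
\pd_t u=Q(u_{-a},\dots,u_b),\qquad a,b\ge0,
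\end{equation}
and their MLRs $(M,W)$. The discrete part $M$ is called the
\emph{$\cS$-part}. Definitions are given in Section~\ref{sprel}.

The paper~\cite{CI} relies on sufficient conditions from~\cite{I2}
(see also~\cite{I1}) for reducing $M(u_0,u_1,u_2)$ to the form $M(u_0)$, and it
performs this reduction for two particular MLRs. The strongest later result
known to us is due to Igonin~\cite{I3}. It gives a necessary and sufficient
condition for removing the highest shift from a given $M(u_0,\dots,u_p)$,
quoted below as Proposition~\ref{pig}, together with a test for triviality.
Gauge invariants of MLRs are studied in~\cite{I4}. These criteria involve only
the matrix~$M$. They do not predict when the test succeeds, and they leave open
whether a fixed equation has MLRs that need arbitrarily many shifts.

Conservation laws give triangular MLRs of that kind (Remark~\ref{rcl}), so some
hypothesis is unavoidable. We consider \emph{semisimple} MLRs and, allowing a
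scalar factor in $M$, \emph{strongly irreducible} ones, which cannot be made
block triangular even after several lattice steps. For these two classes, with
no restriction on the matrix size or on the shifts initially present, we prove
the following.
\begin{itemize}
\item There is a number $N$ such that all these MLRs reduce to
$u_0,\dots,u_N$ if and only if \eqref{eq} has no nonconstant local first
integral (Theorem~\ref{tmain}). Nothing else is assumed about~$Q$.
For an arbitrary MLR the obstructions to the reduction lie in a solvable ideal.
\item For a scalar equation containing shifts one can take $N=\min(a,b)$,
and this is sharp for every $a=b$. There are also explicit bounds for
nondegenerate systems (Theorem~\ref{texp}).
\item One can take $N=0$ for each of the four equations from which the
constructions of~\cite{CI} start (Theorems~\ref{tbc} and~\ref{ttoda}).
\end{itemize}
It is observed in~\cite{CI} that most known MLRs fit into $u_0,u_1,u_2$.
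For scalar equations with $\min(a,b)\le2$ the second item accounts for this.
Our setting is autonomous, as in~\cite{CI}, whereas \cite{I3,I4} allow
dependence on~$n$. The constant in Theorem~\ref{tmain} is not explicit in general.

Several earlier ideas enter the proofs. Characteristic elements of
zero-curvature representations of PDEs are due to M.~Marvan~\cite{M93} and
S.~Sakovich~\cite{S}, and their discrete version to Igonin~\cite{I3}.
Our comparison of leading terms is a matrix analog of the treatment of
high-order conservation laws in the symmetry approach~\cite{Y}.
For special classes of scalar PDEs, related restrictions on zero-curvature
representations of high order appear in~\cite{M02,IM}. We know of no earlier
uniform bound for differential-difference MLRs.

\section{Preliminaries}\label{sprel}

Let $\F$ be one of two fields of functions of finitely many variables $u^i_k$:
the complex rational functions, or the functions that are meromorphic when every
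$u_k$ ranges over a fixed product of $L$ planar domains.
The components of $Q$ and all matrix entries belong to~$\F$.
Vector spaces are over $\F$ unless stated otherwise, and $E_{ij}$ are the matrix units.

The letters $\alpha,\beta,\gamma$ denote pairs $(i,k)$. For $\alpha=(i,k)$ put
\[
u_\alpha=u^i_k,\qquad \pd_\alpha=\pd/\pd u_\alpha,\qquad
\alpha+r=(i,k+r),\qquad Q_\alpha=\cS^k(Q^i),
\]
where $\cS$ is the automorphism $u_\alpha\mapsto u_{\alpha+1}$ of~$\F$.
The derivation $\Dt=\sum_\gamma Q_\gamma\pd_\gamma$ commutes with~$\cS$.
A \emph{(local) first integral} is a function $I\in\F$ with $\Dt(I)=0$.

\begin{definition}
An \emph{MLR} for \eqref{eq} is a pair of $d\times d$ matrices $(M,W)$ with
$\det M\ne0$ and
\begin{equation}\label{lax}
\Dt(M)=\cS(W)M-MW.
\end{equation}
A \emph{gauge transformation} is an invertible matrix $g$. It replaces $(M,W)$ by
\[
\hat M=\cS(g)Mg^{-1},\qquad \hat W=\Dt(g)g^{-1}+gWg^{-1}.
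\]
\end{definition}

On $V=\F^d$ consider the operators
\begin{equation}\label{sd}
\sigma=M^{-1}\cS,\qquad D=\Dt-W.
\end{equation}
Equation~\eqref{lax} means that they commute. The gauge transformation $g$
is the passage to the basis formed by the columns of~$g^{-1}$.

\begin{definition}
An MLR is \emph{strongly irreducible} if no subspace of $V$ other than $0$ and
$V$ is invariant under a positive power of~$\sigma$.
\end{definition}

A spectral parameter $\lambda$ is regarded as a fixed number; see
Remark~\ref{rla} for families. For comparison we quote the autonomous case of
Igonin's criterion, which is stated there for rational functions.

\begin{proposition}[{\cite[Theorem 1]{I3}}]\label{pig}
Let $p\ge1$. An invertible matrix $M(u_0,\dots,u_p)$ can be gauge transformed
to the form $\hat M(u_0,\dots,u_{p-1})$ if and only if
$\pd_{(i,0)}\big(\pd_{(j,p)}(M)M^{-1}\big)=0$ for all $i,j$.
\end{proposition}

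A \emph{differential $\F$-module} is a finite-dimensional space with an additive
operator $D$ such that $D(fv)=\Dt(f)v+fDv$. We need the main theorem of
Picard--Vessiot theory in the following form.

\begin{proposition}[{\cite[Chapter 1 and Section 2.4]{PS}}]\label{pgal}
Suppose that all first integrals are constant. To a differential $\F$-module
$\A$ there correspond a differential field $\mathcal P\supset\F$ and a complex
linear algebraic group $\Gal\A$ with the following properties. On the modules
$\B$ obtained from $\A$ by duals, tensor products, direct sums and subquotients,
the functor $\B\mapsto\B_0=\ker(D|_{\mathcal P\otimes\B})$ is a tensor equivalence
with the finite-dimensional algebraic representations of $\Gal\A$.
Moreover, $\mathcal P\otimes_\C\B_0=\mathcal P\otimes\B$, and $\Gal\B$ is the
image of $\Gal\A$ in $\mathrm{GL}(\B_0)$.
\end{proposition}

We also use three facts about the solvable radical $\rad$ of a matrix Lie algebra
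$\g$ in characteristic zero~\cite[\S5]{B}. It is the orthogonal complement of
$[\g,\g]$ for the Killing form, it commutes with extension of scalars, and
$[\g,\rad]$ consists of nilpotent matrices.

\section{Characteristic algebras and elimination of shifts
from a given Lax representation}

\subsection{Two families of connections}

A \emph{difference module of period $r\ge1$} is a finite-dimensional space $V$
with an additive bijection $\tau$ such that $\tau(fv)=\cS^r(f)\tau v$.
In a basis one has $\tau=M^{-1}\cS^r$, and we call $M$ the matrix of the module.
Morphisms are linear maps commuting with~$\tau$. Modules of different periods
are compared after passing to powers of~$\tau$.

\begin{lemma}\label{lcon}
A difference module has unique families of additive operators
$\nabla^+_\alpha$ and $\nabla^-_\alpha$ such that
\begin{gather*}
\nabla^\pm_\alpha(fv)=\pd_\alpha(f)v+f\nabla^\pm_\alpha v,\qquad
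\tau\nabla^\pm_\alpha=\nabla^\pm_{\alpha+r}\tau,\\
\text{for each $v$,}\quad\nabla^\pm_{(i,k)}v=0\quad\text{when $\pm k$ is large}.
\end{gather*}
They commute with morphisms, act on duals and tensor products by the Leibniz
rule, and do not change when $\tau$ is replaced by $c\tau^m$ with $c\in\C^*$,
$m\ge1$. If $V$ is also a differential $\F$-module and $D\tau=\tau D$, then
\begin{equation}\label{comm}
[\nabla^\pm_\alpha,D]=\sum_\gamma\pd_\alpha(Q_\gamma)\nabla^\pm_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Consider the products of $m$ factors
\[
P=\cS^{-r}(M)\,\cS^{-2r}(M)\cdots\cS^{-mr}(M),\qquad
R=\cS^{(m-1)r}(M)\cdots\cS^r(M)\,M,
\]
and for large $m$ put
\begin{equation}\label{nab}
\nabla^+_\alpha=P\circ\pd_\alpha\circ P^{-1},\qquad
\nabla^-_\alpha=R^{-1}\circ\pd_\alpha\circ R.
\end{equation}
Further factors do not involve $u_\alpha$, so they do not change these operators.
Conjugation by $\tau$ replaces $\alpha$ by $\alpha+r$ and changes $m$ by one.
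Also $\nabla^\pm_{(i,k)}=\pd_{(i,k)}$ when $\pm k$ is large. This proves existence.

Let $\Phi_\alpha\colon V\to V'$ be linear maps with
$\tau\Phi_\alpha=\Phi_{\alpha+r}\tau$. If $\Phi_{(i,k)}=0$ for all large $k$, or
for all large $-k$, then every $\Phi_\alpha$ is zero. This observation applies
to the difference of two candidate families, to
$\nabla^\pm_\alpha\phi-\phi\nabla^\pm_\alpha$ for a morphism $\phi$, and to the
difference of the two sides of~\eqref{comm}. Each of these is linear and kills a
given basis when $\pm k$ is large. The remaining assertions follow from uniqueness.
\end{proof}

Put $T=RP$. For large $m$, formulas~\eqref{nab} give the linear operators
\begin{equation}\label{CH}
\begin{aligned}
C_\alpha&:=\nabla^-_\alpha-\nabla^+_\alpha=P\,T^{-1}\pd_\alpha(T)\,P^{-1},\\
H_{\alpha\beta}&:=[\nabla^+_\alpha,\nabla^-_\beta]=[\nabla^+_\alpha,C_\beta]
=P\,\pd_\alpha\big(T^{-1}\pd_\beta(T)\big)P^{-1}.
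\end{aligned}
\end{equation}
They do not depend on the basis. For $r=1$ the matrix $MC_{(j,0)}M^{-1}$ is the
matrix $\boldsymbol\Delta^{u^j}(M)$ of~\cite{I3}.

\begin{definition}
The \emph{order} $\ord V$ is the least integer $p\ge0$ such that
$H_{(i,k),(j,l)}=0$ whenever $k-l>p$.
\end{definition}

Suppose that $T=T'T''$, where $T'$ is free of $u_\beta$ and $T''$ is free
of~$u_\alpha$. Then $H_{\alpha\beta}=0$ by~\eqref{CH}. Hence $\ord V\le p$ if
$M=M(u_k,\dots,u_{k+p})$. If $M=M(u_0,\dots,u_p)$ with $p\ge1$, then $M$ is the
only factor of $T$ that can contain both $u_0$ and $u_p$, and
\begin{equation}\label{top}
H_{(i,p),(j,0)}=\pd_{(i,p)}\big(M^{-1}\pd_{(j,0)}(M)\big).
\end{equation}
By Lemma~\ref{lcon}, the order of a quotient of $V\otimes V'$ is at most
$\max(\ord V,\ord V')$.

\subsection{Construction of gauge transformations}

The next statement is a closed form of the iterated Proposition~\ref{pig},
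extended so that each component has its own range of shifts. The device of
freezing variables comes from~\cite{I1,I2,I3}.

\begin{proposition}\label{pwin}
Let $r=1$ and let $a_i\le b_i$ be integers. The matrix $M$ can be gauge transformed
to a matrix depending only on the $u^i_k$ with $a_i\le k\le b_i$ if and only if
\begin{equation}\label{win}
H_{(i,k),(j,l)}=0\qquad\text{whenever}\quad k-l>b_i-a_j .
\end{equation}
If the operators in \eqref{win} are scalar, then $M$ can be gauge transformed to
a scalar function times such a matrix.
\end{proposition}

\begin{proof}
Suppose that $M$ has the stated form. Then $\cS^n(M)$ contains $u^i_k$ only if
$n\ge k-b_i$, and it contains $u^j_l$ only if $n\le l-a_j$.
So $T$ factors as above, and \eqref{win} holds.

Conversely, assume \eqref{win}. The sets $J^+=\{(i,k):k\ge b_i\}$ and
$J^-=\{(j,l):l<a_j\}$ are disjoint. One value of $m$ serves in~\eqref{nab} for all
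$\nabla^+_\alpha$ with $\alpha\in J^+$ and all $\nabla^-_\beta$ with $\beta\in J^-$.
Let $T^0$ be obtained from $T$ by giving generic constant values to the
$u_\alpha$ with $\alpha\in J^+$, and put
\begin{equation}\label{gauge}
g=T^0P^{-1}.
\end{equation}
For $\beta\in J^-$ the matrix $T^{-1}\pd_\beta(T)$ is free of the frozen
variables, so $\pd_\beta\big(T(T^0)^{-1}\big)=0$. Now
\[
g^{-1}=P(T^0)^{-1}=R^{-1}\,T(T^0)^{-1}
\]
shows that the columns of $g^{-1}$ are killed by $\nabla^+_\alpha$,
$\alpha\in J^+$, and by $\nabla^-_\beta$, $\beta\in J^-$.
Apply $\nabla^+_{\alpha+1}$ and $\nabla^-_\beta$ to the identity
$\sigma(g^{-1})=g^{-1}\hat M^{-1}$, read column by column.
Since $\alpha+1\in J^+$ and $\beta-1\in J^-$, we obtain
$\pd_{\alpha+1}\hat M=\pd_\beta\hat M=0$, as required.

If the operators are scalar, then \eqref{win} holds for the module $\End V$,
whose matrix is $\Ad M$. For this module \eqref{gauge} gives $\Ad g$.
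So $\Ad\hat M$ depends only on the stated variables, and it determines the ratios
of the entries of~$\hat M$.
\end{proof}

If all $C_\alpha$ vanish, we can make $M=M(u_0)$. Then
$C_{(i,0)}=M^{-1}\pd_{(i,0)}(M)$, so $M$ is constant. This recovers the autonomous
case of the triviality test of~\cite{I3}.

\subsection{The characteristic algebra}

Let $(M,W)$ be an MLR, and let $\tau=\sigma$ and $D$ be given by~\eqref{sd}.
On $\End V$ the operator $\sigma$ acts by conjugation, while $D$ and
$\nabla^\pm_\alpha$ act by commutators. Subtracting the two
relations~\eqref{comm} gives
\begin{equation}\label{DC}
D(C_\beta)+\sum_\gamma\pd_\beta(Q_\gamma)C_\gamma=0.
\end{equation}
Applying $\nabla^+_\alpha$ and using \eqref{comm} again, we obtain our basic identity
\begin{equation}\label{DH}
D(H_{\alpha\beta})+\sum_\gamma\pd_\alpha(Q_\gamma)H_{\gamma\beta}
+\sum_\gamma\pd_\beta(Q_\gamma)H_{\alpha\gamma}
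=-\sum_\gamma\pd_\alpha\pd_\beta(Q_\gamma)\,C_\gamma .
\end{equation}

Let $\g\subset\End V$ be the span of all $C_\alpha$. Since
$\sigma(C_\alpha)=C_{\alpha+1}$, it is a difference submodule. Hence it is
invariant under $\nabla^\pm_\alpha$ and under their difference $\ad C_\alpha$.
Thus $\g$ is a Lie algebra, and it contains all $H_{\alpha\beta}$.
For the same reason, a subspace of $V$ invariant under a power of $\sigma$ is
invariant under~$\g$.

\begin{definition}
We call $\g$ the \emph{characteristic algebra} of the MLR and denote its solvable
radical by~$\rad$. The MLR is \emph{semisimple} if $\rad=0$.
An integer $N\ge0$ is a \emph{shift bound} for \eqref{eq} if, for every MLR
of~\eqref{eq}, one has $H_{(i,k),(j,l)}\in\rad$ whenever $k-l>N$.
\end{definition}

\begin{proposition}\label{pred}
Let $N$ be a shift bound. The gauge transformation~\eqref{gauge} with $a_i=0$,
$b_i=N$ brings the $\cS$-part of a semisimple MLR to the form
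$\hat M(u_0,\dots,u_N)$. It brings the $\cS$-part of a strongly irreducible MLR
to the form $f\cdot\hat M(u_0,\dots,u_N)$ with $f\in\F$. One can take $f=1$ if
the module with the $1\times1$ matrix $\det M$ has order at most~$N$.
\end{proposition}

\begin{proof}
By \eqref{CH}, $\operatorname{tr}H_{\alpha\beta}$ is the operator
$H_{\alpha\beta}$ for $\det M$. In view of Proposition~\ref{pwin}, it remains to
show that $\rad$ consists of scalars in the strongly irreducible case.

By Engel's theorem the common kernel of $[\g,\rad]$ in $V$ is nonzero.
It is $\sigma$-invariant, so $[\g,\rad]=0$. The associative algebra $Z$ generated
by $\rad$ and the identity is therefore commutative. It is a difference submodule
on which all $\ad C_\alpha$ vanish, so it has a basis in which its matrix is
constant. The complex span $Z_0$ of this basis is the common kernel of the
$\nabla^+_\alpha$ in~$Z$. Hence $Z_0$ is a finite-dimensional commutative
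$\C$-algebra with the automorphism~$\sigma$.

If $Z_0\ne\C$, then $Z_0$ has a nonzero maximal ideal $\mathfrak m$, which is
preserved by a power of~$\sigma$. The annihilator of $\mathfrak m$ in $Z_0$ is
nonzero. So the common kernel of $\mathfrak m$ in $V$ is neither $0$ nor $V$,
contrary to strong irreducibility.
\end{proof}

\begin{remark}\label{rla}
Suppose that an MLR depends meromorphically on $\lambda$ and is semisimple
(or strongly irreducible) for $\lambda$ in a nonempty open set. Then the relevant
$H_{\alpha\beta}$ vanish (or are scalar) identically in~$\lambda$. So the single
gauge transformation~\eqref{gauge}, which is meromorphic in $\lambda$, reduces
the whole family.
\end{remark}

By \eqref{DC}, $D$ preserves~$\g$. It satisfies the Leibniz rule for the bracket
and for the Killing form, so it preserves~$\rad$. We call the simple ideals $\fa$
of $\g/\rad$ the \emph{simple factors} of the MLR. They are permuted by $\sigma$,
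and each is preserved by $D$ because $\fa=[\fa,\fa]$. Thus $\fa$ is a
differential $\F$-module, and a difference module with $\tau=\sigma^r$ for
some~$r$. The projection $\pi\colon\g\to\fa$ respects both structures, so the
operators~\eqref{CH} of $\fa$ are $\ad\pi C_\alpha$ and $\ad\pi H_{\alpha\beta}$.
This has two consequences.
\begin{itemize}
\item[(F1)] A subspace of $\fa$ invariant under a positive power of $\tau$ is an
ideal, hence is $0$ or~$\fa$.
\item[(F2)] $N$ is a shift bound if and only if $\ord\fa\le N$ for all simple
factors $\fa$ of all MLRs.
\end{itemize}

\section{Bounds on the number of shifts in all Lax representations
of an equation}

\subsection{Leading terms of the basic identity}

Let $K^+=\F((\cS))$ and $K^-=\F((\cS^{-1}))$ be the skew fields of Laurent series
with $\cS f=\cS(f)\cS$. The derivation $\Dt$ acts on their coefficients.
A \emph{differential $K^\pm$-module} is a finite-dimensional left $K^\pm$-space
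$\E$ with an additive operator $D$ such that
$D(\kappa X)=\Dt(\kappa)X+\kappa DX$.

Equation \eqref{eq} defines two such modules $\Theta^\pm$ of dimension~$L$.
They consist of the series $X=\sum X^\alpha\theta_\alpha$ with $X^\alpha\in\F$, in
which the index $k$ of $\alpha=(i,k)$ is bounded below for $\Theta^+$ and above
for~$\Theta^-$. The operators are
\[
\cS\theta_\alpha=\theta_{\alpha+1},\qquad
D\theta_\alpha=-\sum_\gamma\pd_\alpha(Q_\gamma)\theta_\gamma .
\]

A \emph{weighting} of $\E$ is a $K^\pm$-basis $X_i$ together with rational
numbers~$x_i$. The vector $\cS^kX_i$ is given the weight $x_i+k$, and every element
is a series in these vectors. Let $\E_s$ consist of the series with all weights
$\ge s$ in the case of $K^+$, and with all weights $\le s$ in the case of~$K^-$.
Let $G_s$ be the quotient of $\E_s$ by the series with no terms of weight~$s$.
The spaces $G_s$ are finite-dimensional, they vanish outside finitely many classes
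of $s$ modulo~$1$, and $\cS G_s=G_{s+1}$.

\begin{definition}
A weighting is \emph{pure of slope} $\mu\in\mathbb Q_{\ge0}$ if
$D\E_s\subset\E_{s\mp\mu}$ for all $s$ and, when $\mu>0$, the induced maps
$\bar D\colon G_s\to G_{s\mp\mu}$ are bijective. A weighting is \emph{adapted}
if, as a weighted space, $\E$ is a direct sum of pure modules $(\E^j,D^j)$ and
$\big(D-\bigoplus_jD^j\big)\E_s\subset\E_{s\pm1}$ for all~$s$.
\end{definition}

For slope $0$, each $G_s$ is a differential $\F$-module with the operator~$\bar D$.
For slope $\mu>0$ the map $\bar D$ is linear, and $G_s$ is a difference module with
\begin{equation}\label{tauG}
\tau=\cS^{q\mu}\bar D^{\pm q},
\end{equation}
where $q$ and $q\mu$ are positive integers. Its order does not depend on $q$, and
it depends on $s$ only modulo~$1$.

\begin{lemma}\label{lad}
Every differential $K^\pm$-module has an adapted weighting.
\end{lemma}

\begin{proof}
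We carry over the classical block-diagonalization of a linear system at an
irregular singular point~\cite{W}. By symmetry it is enough to treat~$K^+$.

First let $\E$ be irreducible of dimension $n$, and take $X\ne0$.
Then $X,DX,\dots,D^{n-1}X$ is a basis, and $D^nX=\sum_{i<n}\kappa_iD^iX$.
Let $\nu_i$ be the lowest power of $\cS$ in $\kappa_i$, with $\nu_i=\infty$ for
$\kappa_i=0$. Let $\mu\ge0$ be the least number with $\nu_i+(n-i)\mu\ge0$ for
all~$i$. Give $D^iX$ the weight $-i\mu$. Then $D\E_s\subset\E_{s-\mu}$, which
settles the case $\mu=0$.

If $\mu>0$, then $\bar D^n\ne0$ by minimality of~$\mu$. The space
$G=\bigoplus_sG_s$ is a graded free module of rank $n$ over $\F[\cS,\cS^{-1}]$.
In this ring all nonzero homogeneous elements are invertible. So Fitting's lemma
gives $G=G'\oplus G''$, where $G'=\ker\bar D^n$, $G''\ne0$, and $\bar D$ is
bijective on~$G''$. We have to show that $G'=0$.

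Lift homogeneous bases of $G'$ and $G''$ to get $\E=\E'\oplus\E''$. Write
$D=\left(\begin{smallmatrix}D'&\Gamma'\\ \Gamma&D''\end{smallmatrix}\right)$.
The map $\Gamma\colon\E'\to\E''$ is $K^+$-linear, and
$\Gamma\E'_s\subset\E''_{s-\mu+\varepsilon}$ for some $\varepsilon>0$.
Let $\bar\Gamma$ be the induced map of degree $\varepsilon-\mu$. The map
\[
\bar Z=-\sum_{m=0}^{n-1}\bar D^{-m-1}\,\bar\Gamma\,\bar D^m\colon G'\to G''
\]
has degree $\varepsilon$ and satisfies $\bar D\bar Z-\bar Z\bar D=-\bar\Gamma$.
Lift it to a $K^+$-linear map $Z\colon\E'\to\E''$ and replace $\E'$ by $(1+Z)\E'$.
Then $\Gamma$ becomes $\Gamma+D''Z-ZD'-Z\Gamma'Z$, for which $\varepsilon$ can be
increased. All weights and $\mu$ have a common denominator, so $\varepsilon$ tends
to infinity as this step is repeated. The sum of the successive maps $Z$
therefore converges. Its graph is a proper differential submodule whose
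dimension is the rank of~$G'$. Hence $G'=0$.

For a general $\E$, choose a composition series and lift the pure weighted bases
of its factors. Then $D$ is block triangular, with $K^+$-linear off-diagonal
blocks. Add constants to the weights in each block, the constant being much larger
for each earlier factor. The off-diagonal blocks then map $\E_s$ into $\E_{s+1}$.
\end{proof}

Fix adapted weightings of $\Theta^\pm$. A change of weighting moves the
filtration by a bounded amount. Hence there is a number $\delta$, determined by
the equation and the weightings, such that
\begin{equation}\label{delta}
\sum_{\alpha,\beta}X^\alpha Y^\beta\pd_\alpha\pd_\beta(Q_\gamma)=0
\quad\text{for all $\gamma$, if }X\in\Theta^+_s,\ Y\in\Theta^-_{s'},\ s-s'>\delta .
\end{equation}

Let $\fa$ be a simple factor of an MLR. In the next lemma we also allow
$\fa=\g$ with $\pi=\mathrm{id}$. Define
\[
h\colon\Theta^+\times\Theta^-\to\fa,\qquad
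h(X,Y)=\sum_{\alpha,\beta}X^\alpha Y^\beta\,\pi H_{\alpha\beta}.
\]
The sum is finite because $\ord V$ is finite. If $\sigma^r\fa=\fa$, then
$\sigma^rh(X,Y)=h(\cS^rX,\cS^rY)$. For $X,Y$ as in \eqref{delta},
identity~\eqref{DH} becomes
\begin{equation}\label{leib}
Dh(X,Y)=h(DX,Y)+h(X,DY).
\end{equation}
Assume that $h\ne0$, since otherwise all $\pi H_{\alpha\beta}$ vanish.
Let $p$ be the largest value of $s-s'$ for which
$h(\Theta^+_s,\Theta^-_{s'})\ne0$. It is attained on some pair of pure summands
$\E^\pm$ of~$\Theta^\pm$. Denote their slopes by $\mu^\pm$ and their graded
pieces by~$G^\pm_s$.

\begin{lemma}\label{lkey}
Put $\mu=\max(\mu^+,\mu^-)$ and suppose that $p+\mu>\delta$. Then $\mu^+=\mu^-$,
and for some $s$ there is a nonzero morphism $G^+_s\otimes G^-_{s-p}\to\fa$.
It is a morphism of difference modules if $\mu>0$, and of differential
$\F$-modules if $\mu=0$.
\end{lemma}

\begin{proof}
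By the choice of $p$, the form $h$ induces maps
$\eta_s\colon G^+_s\otimes G^-_{s-p}\to\fa$, not all zero.
Relation~\eqref{leib} holds for $X\in\E^+_{s+\mu}$ and $Y\in\E^-_{s-p}$.
The off-diagonal parts of $D$ do not contribute to it, because $p$ is maximal.
For $\mu=0$ the relation says that $\eta_s$ commutes with~$D$.

For $\mu>0$ we have $h(X,Y)=0$, and \eqref{leib} reads
\[
\eta_s(\bar DX\otimes Y)+\eta_{s+\mu}(X\otimes\bar DY)=0.
\]
The first term is absent if $\mu^+<\mu$, and the second is absent if $\mu^-<\mu$.
In either case all $\eta_s$ would vanish, since the remaining $\bar D$ is
bijective. Hence $\mu^+=\mu^-$ and
$\eta_{s+\mu}=-\eta_s\circ(\bar D\otimes\bar D^{-1})$.
Choose an even $q>0$ such that $r=q\mu$ is an integer and $\sigma^r\fa=\fa$. Then
\[
\sigma^r\eta_s(X\otimes Y)=\eta_{s+r}(\cS^rX\otimes\cS^rY)
=\eta_s(\cS^r\bar D^qX\otimes\cS^r\bar D^{-q}Y)
\]
for $X\in G^+_s$, $Y\in G^-_{s-p}$. By \eqref{tauG}, $\eta_s$ is a morphism.
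\end{proof}

\subsection{The case of slope zero}

Summands of slope $0$ occur when the leading Jacobian matrices of $Q$ are
sufficiently degenerate, and they need a different argument. For a differential
$\F$-module $\A$, let $\mathcal L(\A)$ be the differential $\F$-module that
corresponds by Proposition~\ref{pgal} to the adjoint representation of $\Gal\A$.

\begin{lemma}\label{lzero}
Suppose that all first integrals are constant, and let $\fa$ be a simple factor
of an MLR.
\begin{enumerate}
\item The differential $\F$-module $\fa$ is irreducible.
\item Simple factors of any two MLRs have the same order if they are isomorphic
as differential $\F$-modules.
\item If $\fa$ is a quotient of a differential $\F$-module $\A\otimes\B$, then it
is a composition factor of $\mathcal L(\A)$ or of $\mathcal L(\B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the constants are $\C$, solutions of $Dv=0$ that are independent over $\C$
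are independent over~$\F$. In particular, the endomorphisms of an irreducible
differential module form a finite-dimensional division algebra over $\C$, which
is~$\C$.

(1) The map $\tau$ commutes with $D$. So it permutes the finitely many isotypic
components of the sum of all irreducible differential submodules of~$\fa$.
By (F1), $\fa$ is a direct sum of $n$ copies of one irreducible module, and its
endomorphism algebra is $\mathrm{Mat}_n(\C)$. Conjugation by $\tau$ is an
automorphism of this algebra, hence is inner. If $n>1$, it fixes a nonzero singular
element, whose kernel contradicts~(F1).

(2) Identify the two differential modules, and take operators $\tau,\tau'$ of a
common period. Then $\tau'\tau^{-1}$ is linear and commutes with $D$, so it is a
constant by~(1). By Lemma~\ref{lcon} the connections coincide.

(3) The solution space $\fa_0$ is a complex semisimple Lie algebra.
The group $\Gal\fa$ acts on it irreducibly by automorphisms. Its Lie algebra is an
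invariant subspace of $\operatorname{Der}\fa_0\cong\fa_0$. So either
$\Lie\Gal\fa\cong\fa_0$ as a representation, or $\Gal\fa$ is finite.

Let us exclude the second possibility. The solutions of $D\phi=0$ in
$\mathrm{Sym}^m\fa^*$ form a $\tau$-invariant complex space. They span a difference
submodule with a constant matrix, on which all operators $C_\alpha$ vanish.
Since the $\pi C_\alpha$ span $\fa$, each such $\phi$ is $\ad$-invariant.
By Proposition~\ref{pgal}, every $\Gal\fa$-invariant polynomial on $\fa_0$ is
therefore constant on adjoint orbits. Nonzero adjoint orbits are infinite, whereas
the invariants of a finite group separate its orbits. So $\Gal\fa$ is infinite.

The group $\mathcal G=\Gal(\A\oplus\B)$ embeds in $\Gal\A\times\Gal\B$ and maps
onto $\Gal\fa$. Thus the irreducible $\mathcal G$-module
$\fa_0\cong\Lie\Gal\fa$ is a quotient of
$\Lie\mathcal G\subset\Lie\Gal\A\oplus\Lie\Gal\B$. It is a composition factor of
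one of the two summands, and Proposition~\ref{pgal} gives the claim.
\end{proof}

\subsection{A criterion for the existence of a uniform bound}

\begin{theorem}\label{tmain}
For any equation~\eqref{eq} the following are equivalent.
\begin{enumerate}
\item[(a)] Every first integral in $\F$ is constant.
\item[(b)] The equation has a shift bound.
\item[(c)] There is $N$ such that every semisimple MLR, of any size, is gauge
equivalent to an MLR with $\cS$-part $\hat M(u_0,\dots,u_N)$.
\item[(d)] There is $N$ such that every strongly irreducible MLR, of any size, is
gauge equivalent to an MLR with $\cS$-part $f\cdot\hat M(u_0,\dots,u_N)$,
where $f\in\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and fix adapted weightings of $\Theta^\pm$ by Lemma~\ref{lad}.
By (F2) we must bound $\ord\fa$ over all simple factors~$\fa$. There is a
constant $c$ with $\theta_{(i,k)}\in\Theta^+_{k-c}$ and
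$\theta_{(i,k)}\in\Theta^-_{k+c}$ for all $i,k$. So if $p\le\delta$, then
$\ord\fa\le\max(0,\delta+2c)$. If $p>\delta$, Lemma~\ref{lkey} applies.

Let $\mu>0$. By (F1), $\fa$ is a quotient of the difference module
$G^+_s\otimes G^-_{s-p}$, so $\ord\fa\le\max(\ord G^+_s,\ord G^-_{s-p})$.
Only finitely many orders occur here, because there are finitely many pure
summands and finitely many weights modulo~$1$.

Let $\mu=0$. By parts (1) and (3) of Lemma~\ref{lzero}, $\fa$ is a composition
factor of $\mathcal L(G_s)$ for a graded piece $G_s$ of some summand of slope~$0$.
Since $\cS$ is an automorphism of the differential field $\F$, the simple factor
$\sigma^{-j}\fa$ is a composition factor of $\mathcal L(G_{s-j})$. It has the same
order as~$\fa$. Taking $0\le s-j<1$, we see that $\sigma^{-j}\fa$ belongs to a
finite list of differential modules determined by the equation. By part (2) of
Lemma~\ref{lzero}, only finitely many orders occur. This proves~(b).

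By Proposition~\ref{pred}, (b) implies (c) and~(d).

Finally, let $I$ be a nonconstant first integral. After a shift,
$I=I(u_0,\dots,u_m)$ depends on both $u_0$ and~$u_m$. For $n>m$ put
\[
F=I\cdot\cS^n(I),\qquad M=\begin{pmatrix}F&-1\\1&0\end{pmatrix},\qquad W=0 .
\]
This is an MLR. For suitable $\alpha=(i,n+m)$ and $\beta=(j,0)$, formula~\eqref{top}
gives $H_{\alpha\beta}=-\pd_\alpha\pd_\beta(F)E_{21}\ne0$. So $\g$ contains $E_{21}$
and $\sigma^{-1}(E_{21})=-E_{12}$. Since $\det M=1$, we get
$\g=\mathfrak{sl}_2(\F)$, and the MLR is both semisimple and strongly irreducible.
For an $\cS$-part $f\cdot\hat M(u_0,\dots,u_N)$ with $N<n+m$, the operator
$H_{\alpha\beta}$ would be scalar. As $n$ is arbitrary, (c) and (d) fail.
\end{proof}

\begin{remark}\label{rcl}
The radical cannot be ignored. A conservation law $\Dt(\rho)=\cS(\phi)-\phi$ gives
the MLR $M=1+\rho E_{12}$, $W=\phi E_{12}$. For $\pd_tu=u_1-u_{-1}$ one can take
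$\rho=u_0u_m$ and $\phi=u_0u_{m-1}+u_{-1}u_m$ with any $m\ge1$, and by \eqref{top}
the order is~$m$. In the meromorphic class, the $1\times1$ MLR $(e^\rho,\phi)$
shows in the same way that the factor $f$ is needed in~(d).
\end{remark}

\subsection{Explicit bounds}

We now use the standard bases $\theta_{(i,0)}$ of $\Theta^\pm$, with weights
$x^\pm(i,k)=x^\pm_i+k$. Lemma~\ref{lkey} and (F1) give the following.

\begin{corollary}\label{cor}
Suppose that both weightings are pure of slope $\mu>0$, and that
$x^+(\alpha)-x^-(\beta)\le\delta$ whenever $\pd_\alpha\pd_\beta(Q)\ne0$.
Then for each simple factor $\fa$ at least one of the following holds:
\begin{enumerate}
\item $\pi H_{\alpha\beta}=0$ whenever $x^+(\alpha)-x^-(\beta)>\delta-\mu$;
\item $\fa$ is a quotient of a difference module $G^+_s\otimes G^-_{s'}$.
\end{enumerate}
The second case is impossible if all $G^\pm_s$ have dimension at most one.
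\end{corollary}

If $\mu$ and all weights are integers, the leading coefficients of $D$ are
given by the matrices
\begin{equation}\label{AB}
A=\big(\pd_{\alpha+\mu}(Q_\gamma)\big)_{x^+(\gamma)=x^+(\alpha)=0},\qquad
B=\big(\pd_{\alpha-\mu}(Q_\gamma)\big)_{x^-(\gamma)=x^-(\alpha)=0},
\end{equation}
with rows indexed by~$\gamma$. The maps $\bar D$ are bijective exactly when $A$
and $B$ are invertible. By \eqref{tauG} with $q=1$, the modules $G^+_0$ and $G^-_0$
then have the matrices $-A^{-1}$ and $-\cS^\mu(B)$.

\begin{theorem}\label{texp}
Let $a+b>0$ in~\eqref{eq}. Suppose that $\pd Q/\pd u_b$ is invertible if $b>0$,
and that $\pd Q/\pd u_{-a}$ is invertible if $a>0$.
\textup{(}For $L=1$ this only says that $a,b\ge0$ are minimal.\textup{)}
\begin{enumerate}
\item If $a\ne b$, then every MLR is gauge equivalent to one with $\cS$-part
$\hat M(u_0,\dots,u_{\min(a,b)})$.
\item If $a=b=m$, then $2m$ is a shift bound. If moreover $L=1$, then $m$ is a
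shift bound.
\item For each $m\ge1$ the scalar equation $\pd_tu=1/(u_m-u_{-m})$ has a
semisimple MLR that cannot be reduced to $u_0,\dots,u_{m-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $x_i^\pm=0$. Then $\Theta^+$ and $\Theta^-$ are pure of slopes $b$ and $a$,
and we can take $\delta=a+b$. If $a\ne b$, Lemma~\ref{lkey} with $\fa=\g$ gives
$p+\max(a,b)\le a+b$. So (1) follows from Proposition~\ref{pwin}.

Let $a=b=m$. The first case of Corollary~\ref{cor} gives $\ord\fa\le m$.
The second gives $\ord\fa\le2m$, because $A$ and $B$ depend only on
$u_{-m},\dots,u_m$, and it is impossible for $L=1$. This proves~(2).

For (3) we stretch the well-known Lax matrix of the lattice potential KdV
equation. With $\lambda\ne0$ put
\[
M=\begin{pmatrix}u_0&\lambda-u_0u_m\\1&-u_m\end{pmatrix},\qquad
W=\frac{1}{\lambda(u_m-u_{-m})}
\begin{pmatrix}-u_{-m}&u_{-m}u_m\\-1&u_m\end{pmatrix}.
\]
Both $\Dt(M)$ and $\cS^m(W)M-MW$ are equal to
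\[
\frac1{u_m-u_{-m}}\begin{pmatrix}1&-u_m\\0&0\end{pmatrix}
-\frac1{u_{2m}-u_0}\begin{pmatrix}0&u_0\\0&1\end{pmatrix}.
\]
Hence the map $(\psi^0,\dots,\psi^{m-1})\mapsto(\psi^1,\dots,\psi^{m-1},M\psi^0)$ and
the matrix $\diag\big(W,\cS(W),\dots,\cS^{m-1}(W)\big)$ form an MLR of size~$2m$.
Since $\det M$ is constant, its algebra $\g$ consists of block diagonal matrices
with traceless $2\times2$ blocks. By \eqref{top}, the only nonzero block of
$H_{(1,m),(1,0)}$ is the first one, which equals
\[
\frac1\lambda\begin{pmatrix}1&-2u_m\\0&-1\end{pmatrix}.
\]
So the order is~$m$. Applying $\nabla^+_{(1,m)}=\pd/\pd u_m$ and then $\sigma^m$, we
find in $\g$ the elements with the single block $E_{12}$ and with the single block
$M^{-1}E_{12}M$. These nilpotent matrices have different kernels, so they
generate $\mathfrak{sl}_2$. Since $\sigma$ permutes the blocks cyclically,
$\g=\mathfrak{sl}_2(\F)^{\oplus m}$.
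\end{proof}

\begin{remark}\label{rpoint}
A shift bound may be verified after an invertible point change of $u$, in the
field of meromorphic functions on a small polydisc. Indeed, by \eqref{CH} the
$C_{(i,k)}$, and the $H_{(i,k),(j,l)}$ with $k\ne l$, are transformed linearly by
Jacobian matrices, and $\rad$ commutes with extension of scalars.
\end{remark}

\section{Lax representations of equations related to the
Belov--Chaltikian lattice}

In the labeling used in~\cite[Section 3.1]{CI}, the Belov--Chaltikian
lattice~\cite{BC} and the polygon equation of Mar\'i Beffa and Wang~\cite{MW} are
\begin{align}
\pd_tu^1&=u^1_0(u^2_1-u^2_{-2}),&
\pd_tu^2&=u^1_0-u^1_1+u^2_0(u^2_1-u^2_{-1}),\label{bc}\\
\pd_tu^1&=\frac1{u^2_2}-\frac1{u^2_{-1}},&
\pd_tu^2&=\frac{u^1_0}{u^2_1}-\frac{u^1_{-1}}{u^2_{-1}}.\label{mw}
\end{align}
Each has a singular extreme Jacobian matrix, so Theorem~\ref{texp} does not apply.
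We use different weights on the two sides instead.

\begin{theorem}\label{tbc}
The number $0$ is a shift bound for \eqref{bc} and for~\eqref{mw}. Thus the
$\cS$-part of any semisimple MLR of these equations reduces to $\hat M(u_0)$, and
that of any strongly irreducible MLR reduces to $f\cdot\hat M(u_0)$.
\end{theorem}

\begin{proof}
In \eqref{bc} put $u^1=e^z$, $u^2=v$, as Remark~\ref{rpoint} permits:
\[
\pd_tz=v_1-v_{-2},\qquad \pd_tv=e^{z_0}-e^{z_1}+v_0(v_1-v_{-1}).
\]
Take $(x^+_1,x^+_2)=(0,0)$, $(x^-_1,x^-_2)=(-1,0)$ and $\mu=1$. Then \eqref{AB} gives
\[
A=\begin{pmatrix}0&1\\-1&v_0\end{pmatrix}
\begin{pmatrix}e^{z_1}&0\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}0&-1\\e^{z_0}&-v_0\end{pmatrix}.
\]
Second derivatives of $Q$ are nonzero only for the pairs of variables
$\{z_k,z_k\}$ and $\{v_k,v_{k+1}\}$. So we can take $\delta=1$.

For \eqref{mw} take $(x^+_1,x^+_2)=(1,0)$, $(x^-_1,x^-_2)=(0,0)$ and $\mu=1$. Then
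\[
A=\begin{pmatrix}0&1\\1&u^1_0\end{pmatrix}
\begin{pmatrix}(u^2_1)^{-1}&0\\0&-(u^2_1)^{-2}\end{pmatrix},\qquad
B=\frac1{(u^2_{-1})^2}\begin{pmatrix}0&1\\-u^2_{-1}&u^1_{-1}\end{pmatrix}.
\]
The relevant pairs are $\{u^2_k,u^2_k\}$, $\{u^1_k,u^2_k\}$ and
$\{u^1_k,u^2_{k+1}\}$, so again $\delta=1$.

In both cases $Q_\gamma$ contains $u_\alpha$ only if $x^+(\alpha)\le x^+(\gamma)+1$
and $x^-(\alpha)\ge x^-(\gamma)-1$, and $A$, $B$ are invertible. Thus the
weightings are pure of slope $1$, and Corollary~\ref{cor} applies.
Its first case gives $\ord\fa=0$, because $x^+(i,k)-x^-(j,l)\ge k-l$.

In its second case, note that $B$ depends on one lattice site, so $\ord G^-_s=0$.
The matrix $A$ has the form $A'(u_0)A''(u_1)$. The gauge transformation $A''(u_0)$
takes $A^{-1}$ to $A'(u_0)^{-1}A''(u_0)^{-1}$, so $\ord G^+_s=0$ as well.
Hence $\ord\fa=0$. It remains to use (F2) and Proposition~\ref{pred}.
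\end{proof}

\begin{example}
The $\cS$-parts used in~\cite{CI} for \eqref{bc} and \eqref{mw} are
\[
M=\begin{pmatrix}\lambda&\lambda v&\lambda w\\1&0&0\\0&1&0\end{pmatrix},\qquad
(v,w)=(u^2_0,u^1_0)\quad\text{and}\quad
(v,w)=\Big(\!-\frac{u^1_1}{u^2_1u^2_2},\frac1{u^2_0u^2_1u^2_2}\Big),
\]
with $\lambda\ne0$. The variable $u^2_0$, respectively $u^1_1$, enters only one
factor of $T$, through~$v$. Hence $E_{32}\in\g$. The matrix $\sigma^{-1}(E_{32})$ is
proportional to $E_{13}$, and $\sigma^{-1}(E_{13})$ has a nonzero $(2,1)$ entry.
The only proper nonzero subspaces invariant under $E_{32}$ and $E_{13}$ are
$\langle e_1\rangle$ and $\langle e_1,e_3\rangle$, and $\sigma^{-1}(E_{13})$ preserves
neither. So both MLRs are strongly irreducible. Also $\det M=\lambda w$ is a product
of one-site functions and has order~$0$. Therefore the existence of the reduction
computed in~\cite[Section 3.1]{CI} is a special case of Theorem~\ref{tbc},
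with $f=1$.
\end{example}

\section{Lax representations of equations related to the Toda lattice}

For nonzero functions $F_1,F_2$ of one variable consider the equation
\begin{equation}\label{toda}
\pd_tu^1=F_1(u^1_0)(u^2_0-u^2_{-1}),\qquad \pd_tu^2=F_2(u^2_0)(u^1_1-u^1_0).
\end{equation}
The choice $F_1=u^1_0$, $F_2=1$ gives the Toda lattice in the Flaschka--Manakov
coordinates. Its modification from~\cite{I2}, studied in~\cite[Section 4]{CI},
can be written with $z=u^1-u^2$ and a constant $c$ as
\begin{equation}\label{mtoda}
\begin{aligned}
\pd_tu^1&=\frac{u^1_0}{z_{-1}z_0}
\big(c(u^2_{-1}u^1_0-u^1_{-1}u^2_0)+u^2_{-1}(z_0)^2-u^2_0z_{-1}z_1\big),\\
\pd_tu^2&=\frac{u^2_0}{z_{-1}z_0}
\big(c(u^2_{-1}u^1_0-u^1_{-1}u^2_0)+u^1_{-1}(z_0)^2-u^1_0z_{-1}z_1\big).
\end{aligned}
\end{equation}
In the notation of~\cite{CI}, $c=\rho_1-\rho_2$.

\begin{theorem}\label{ttoda}
The number $0$ is a shift bound for \eqref{toda} and for~\eqref{mtoda}.
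\end{theorem}

\begin{proof}
For \eqref{toda} take $x^\pm_1=0$ and $x^\pm_2=\tfrac12$. The variables then occupy
the points of $\frac12\mathbb Z$, one at each point. Each $Q_\gamma$ depends on both
neighbors of $u_\gamma$, possibly on $u_\gamma$ itself, and on nothing else.
So both weightings are pure of slope $\frac12$, and the nonzero $G^\pm_s$ are
one-dimensional. The mixed derivative of $Q_\gamma$ with respect to the two
neighbors vanishes, so we can take $\delta=\frac12$. By Corollary~\ref{cor},
$\pi H_{\alpha\beta}=0$ whenever $x^+(\alpha)>x^-(\beta)$. This includes all
$\alpha=(i,k)$ and $\beta=(j,l)$ with $k>l$.

In \eqref{mtoda} put $v=u^2/z$, so that $u^1=z(1+v)$ and $u^2=zv$. Then
\[
\pd_t\ln u^1=(c+z_0)v_{-1}-(c+z_1)v_0,\qquad \pd_t\ln(u^2/u^1)=z_0-z_1,
\]
and therefore
\[
\pd_tz=-z_0(z_0+c)(v_0-v_{-1}),\qquad \pd_tv=-v_0(1+v_0)(z_1-z_0).
\]
This system has the form~\eqref{toda}, and Remark~\ref{rpoint} completes the proof.
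\end{proof}

\begin{remark}
The form $\hat M(u_0)$ is unique up to conjugation by a constant matrix.
Indeed, in this form $\nabla^+_{(i,k)}=\pd_{(i,k)}$ for $k\ge0$ and
$\nabla^-_{(i,k)}=\pd_{(i,k)}$ for $k<0$. By Lemma~\ref{lcon}, a gauge
transformation between two such forms commutes with every~$\pd_\alpha$.
Consequently, for equations \eqref{bc}--\eqref{mtoda} the ansatz $M=M(u_0)$, from
which Miura-type transformations are built in~\cite{BI,CI}, misses no semisimple
MLR, and the only gauge freedom left in it is a constant change of basis.
\end{remark}

\end{document}
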